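\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Modular Hamiltonian of a chiral fermion at arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We compute the modular Hamiltonian, flow and conjugation of a chiral fermion in the state prepared by any compact Riemann surface with boundary. The fermion may have several flavors with arbitrary unitary holonomies, and the region may be any finite collection of intervals and boundary circles. The known results on the plane and the torus are the cases of genus zero and one. The modular Hamiltonian is a local term plus a norm-convergent series of bilocal terms, and we classify its non-locality. From genus two on, it generically couples a point to a countable dense subset of the region, even for a single interval. For regions made of whole circles we also obtain an exact trace formula for the entanglement spectrum.
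}

\begin{document}

\maketitle

\section{Introduction}

Quantum information has become a standard source of tools for quantum field theory. Several of its applications rest on the modular Hamiltonian, minus the logarithm of the reduced density matrix of a region. This is so for the Bekenstein bound \cite{Casini}, the averaged null energy condition \cite{ANEC} and the holographic derivation of the linearized Einstein equations \cite{Einstein}.

Explicit examples remain scarce, and many of the non-local ones come from the free chiral fermion. Casini and Huerta solved the problem for several intervals in the vacuum on the line \cite{CH}, and ground states on the circle were treated in \cite{KVW,CFP}. The thermal state on the circle, whose Euclidean geometry is a torus, was solved in \cite{BP,FR}, and Blanco, Garbarz and P\'erez-Nadal gave the explicit result for any number of intervals \cite{BGP}. In that case each point is coupled to an infinite sequence of points, which accumulate at the endpoints. The modular flow on the torus is also known in closed form \cite{EFRS} (see also \cite{Hollands}), and so is the modular conjugation \cite{AK}. As far as we know, the literature contains no such result beyond genus one.

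In this paper we solve the problem at every genus, for any number of flavors and any unitary holonomies. The region may extend over several boundary circles. Two steps of \cite{BGP} fail at higher genus: the sum over all images need not converge, and the integral over the spectral parameter can no longer be done by ellipticity. We therefore unfold the surface only partially, to an abelian cover on which the images always decay exponentially, and we read off the flow from a Fourier transform. The results are Eqs.~(\ref{flow}), (\ref{local}), (\ref{nonlocal}) and (\ref{conj}). We then prove that, when there are infinitely many bilocal terms, only finitely many can vanish identically. This leads to a classification of the non-locality, whose generic case has no analogue on the torus: the points coupled to a given one are countable and dense.

Several ingredients come from earlier work. The use of images for the resolvent is due to \cite{BP,BGP}, and the form of (\ref{flow}) generalizes the one found in \cite{EFRS}. The geometric picture of strips glued together is close to that of \cite{Wong} on the plane. Resolvents were expressed through twisted kernels by Clancey for Toeplitz operators on multiply connected planar domains \cite{Clancey}, and recently for integrable kernels in \cite{BR}. The facts about Cauchy kernels that we need are classical \cite{Fay,AV}. That the Szeg\H{o} kernel between the sheets of a branched covering has permutation-type monodromy is the basis of \cite{Korotkin}.

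Section \ref{sect:1} defines the states and relates their modular data to the resolvent, which is computed in section \ref{sect:2}. In section \ref{sect:3} we obtain the modular Hamiltonian, examine special cases and classify its non-locality. Section \ref{sect:4} is devoted to the entanglement spectrum. Three appendices contain the more technical proofs.

\section{Modular data from the resolvent}\label{sect:1}

Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary. Gluing it to its mirror image $\bar\Sigma$ gives a closed surface $X$, the double, on which expectation values are computed. The genus $g$ of $X$ equals the rank of $H_1(\Sigma,{\mathbb Z})$. Near the boundary we use coordinates $w=x+it$ in which $\Sigma$ is the side $t\ge0$.

A spinor with $r$ flavors is given in each chart by a ${\mathbb C}^r$-valued function, with
\begin{equation}\label{transition}
f_i=(dw_j/dw_i)^{1/2}\,u_{ij}\,f_j
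\end{equation}
on overlaps. The $u_{ij}$ are constant unitary matrices, which encode the spin structure and the holonomies. The squared norm $\int_{\partial\Sigma}dx\,f^\dagger f$ does not depend on the charts. Let ${\cal H}_+\subset L^2(\partial\Sigma)$ be the closure of the boundary values of holomorphic spinors that are smooth up to the boundary. The path integral on $\Sigma$ prepares the pure Gaussian state whose two-point function
\begin{equation}
G(x,y)=\langle\psi(x)\psi^\dagger(y)\rangle
\end{equation}
is the kernel of the orthogonal projector onto ${\cal H}_+$ \cite{AGMV}. We take this as the definition of the state. The disc gives the vacuum and the annulus gives the thermofield double. The opposite chirality is obtained by complex conjugation.

The state depends only on the holomorphic structure of the flavor bundle and on its Hermitian metric at the boundary. Any smooth boundary metric extends to a flat one \cite{Donaldson}. Hence (\ref{transition}) also covers, after a change of frame, chemical potentials and arbitrary smooth background gauge fields.

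The region $V\subset\partial\Sigma$ consists of $N\ge0$ open intervals, with $2N$ distinct endpoints, and possibly some whole circles. We denote by $V'$ the interior of its complement, and assume that neither $V$ nor $V'$ is empty. If $G_V$ is the restriction of $G$ to $V$, the modular Hamiltonian is $H_V=\int_Vdxdy\,\psi^\dagger(x)K_V(x,y)\psi(y)$ with \cite{Araki,Peschel}
\begin{equation}\label{KG}
G_V=n(K_V),\qquad n(\varepsilon)=\frac{1}{1+e^{-\varepsilon}}.
\end{equation}
In the continuum, the precise meaning of this statement is that the modular flow of the field is $\Psi_V(s)=e^{-isK_V}\psi$.

It is useful to restate (\ref{KG}) in terms of a graph, following \cite{Halmos}. No non-zero element of ${\cal H}_+$ or of its orthogonal complement vanishes on an arc (appendix \ref{app:A}). Therefore ${\cal H}_+\subset L^2(V)\oplus L^2(V')$ is the graph of a closed injective operator $T$ from $L^2(V)$ to $L^2(V')$, with dense domain and range. The projection of $(f,0)$ onto this graph is $\big((1+T^\dagger T)^{-1}f,\,T(1+T^\dagger T)^{-1}f\big)$. Comparing with (\ref{KG}), the polar decomposition of $T$ is
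\begin{equation}
T=J_V\,e^{-K_V/2}.
\end{equation}
The unitary $J_V$ sends each mode in $V$ to the mode in $V'$ that purifies it. It is the one-particle map underlying the modular conjugation.

Now let $\mu$ be real and let $P_\mu$ be the projector onto the graph of $e^{-\mu/2}T$. For $f$ supported in $V$,
\begin{equation}\label{Pmu}
(P_\mu f)|_V=n(K_V+\mu)f,\qquad (P_\mu f)|_{V'}=J_V\,\frac{1}{2\cosh\frac{K_V+\mu}{2}}\,f.
\end{equation}
The first of these operators is equivalent to the resolvent $R_V(\xi)=(G_V+\xi-1/2)^{-1}$, since
\begin{equation}\label{nR}
n(K_V+\mu)=\xi+\tfrac12-\left(\xi^2-\tfrac14\right)R_V(\xi),\qquad \xi=\tfrac12\coth\tfrac{\mu}{2}.
\end{equation}
All the modular data will follow from $P_\mu$.

\section{The resolvent}\label{sect:2}

\subsection{A map to the strip}

Let $h$ be the bounded harmonic function on $\Sigma$ that equals $0$ on $V$ and $1$ on $V'$. Locally there is a holomorphic function
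\begin{equation}\label{Z}
Z=z+i\pi h,
\end{equation}
with $z$ real and defined up to a constant. The periods of $dz$ form a subgroup $\Lambda\subset{\mathbb R}$, isomorphic to ${\mathbb Z}^d$ for some $d\le g$. For $\lambda\in\Lambda$ we write $\|\lambda\|$ for the $\ell^1$ norm of its coordinates in a fixed basis. Note that $\Lambda$ is dense in ${\mathbb R}$ if and only if $d\ge2$.

Let $\tilde\Sigma$ be the smallest connected cover of $\Sigma$ on which $Z$ is single-valued. Its deck transformations $t_\lambda$ are labeled by the periods,
\begin{equation}\label{deck}
Z(t_\lambda P)=Z(P)+\lambda,\qquad\lambda\in\Lambda,
\end{equation}
and its double $\tilde X$ covers $X$ with the same group. Spinors on $\Sigma$ will be identified with $\Lambda$-invariant spinors on $\tilde\Sigma$. All estimates refer to a finite atlas of $X$ lifted to $\tilde X$.

Let $\tilde V$ be the preimage of $V$. We call its connected components \emph{sheets}. We also fix a fundamental domain $D\subset\tilde V$, made of one lift of each interval and one period of each circle. In appendix \ref{app:B} we show that $z'>0$ on $V$ and that $z$ maps each sheet onto the whole real line. Thus, for each real $v$, the sheet $\alpha$ contains exactly one point $x_\alpha(v)$ with $z=v$. By (\ref{deck}), these points project to different points of $V$. The local inverse temperature
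\begin{equation}
\tilde\beta(x)=\frac{2\pi}{z'(x)}
\end{equation}
is single-valued and bounded on $V$.

\subsection{The method of images}

The two-point function is the boundary value $G(x+i0,y)$ of the Euclidean propagator $G(P,Q)$ on $X$. The latter is holomorphic except for a pole $1/[2\pi i(w_Q-w_P)]$ on the diagonal.

Given a character $\chi:\Lambda\to U(1)$, consider the twisted spinors, which satisfy $f(t_\lambda P)=\chi(\lambda)f(P)$. They are again of the form (\ref{transition}), so they have their own space ${\cal H}_+^\chi$ and propagator $G_\chi$. On $\tilde X$,
\begin{equation}\label{quasi}
G_\chi(t_\lambda P,Q)=\chi(\lambda)G_\chi(P,Q)=G_\chi(P,t_{-\lambda}Q).
\end{equation}
We define the propagator of the cover by averaging over the $d$-dimensional torus of characters, with the normalized invariant measure,
\begin{equation}\label{Gtilde}
\tilde G(P,Q)=\int d\chi\,G_\chi(P,Q).
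\end{equation}
By (\ref{quasi}), the average removes the poles at $Q=t_\lambda P$ with $\lambda\ne0$. Hence $\tilde G$ is holomorphic on $\tilde X\times\tilde X$ except on the diagonal, where
\begin{equation}\label{A}
\tilde G(x,y)=\frac{1}{2\pi i(y-x)}+A(x)+O(y-x).
\end{equation}
It is invariant under a simultaneous deck transformation of both arguments. On the boundary it satisfies $\tilde G(x,y)^\dagger=\tilde G(y,x)$, so the matrix $A(x)$ is Hermitian.

Eq.~(\ref{quasi}) also says that the values $\tilde G(P,t_\lambda Q)$ are the Fourier coefficients of $G_\chi(P,Q)$ as a function of $\chi$. Therefore
\begin{equation}\label{images}
G_\chi(P,Q)=\sum_{\lambda\in\Lambda}\chi(\lambda)\,\tilde G(P,t_\lambda Q).
\end{equation}
This sum over images always converges, because $G_\chi$ is analytic in $\chi$. More precisely, we show in appendix \ref{app:A} that for $P,Q$ in a compact set there are constants $C,\kappa>0$ such that
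\begin{equation}\label{decay}
|\tilde G(P,t_\lambda Q)|\le Ce^{-\kappa\|\lambda\|}
\end{equation}
for all but finitely many $\lambda$. Cauchy's estimates give a bound of the same form for each derivative.

\subsection{The resolvent on a Riemann surface}

The function $e^{i\mu Z/2\pi}$ is holomorphic, bounded and has a bounded inverse. It transforms with the character $\chi(\lambda)=e^{i\mu\lambda/2\pi}$. Multiplication by it therefore maps ${\cal H}_+$ onto ${\cal H}_+^\chi$; its discontinuities at the endpoints are harmless, as we check in appendix \ref{app:A}. Its boundary values are $e^{i\mu z/2\pi}$ on $V$ and $e^{-\mu/2}e^{i\mu z/2\pi}$ on $V'$. Thus ${\cal H}^\chi_+$ is the graph of $e^{-\mu/2}T$ multiplied by the phase $e^{i\mu z/2\pi}$, and
\begin{equation}
P_\mu=e^{-i\mu z/2\pi}\,G_\chi\,e^{i\mu z/2\pi}.
\end{equation}
Let $f$ be a test function, that is, a smooth spinor with compact support in $V$. When we insert (\ref{images}), the factor $\chi(\lambda)$ turns $z(y)$ into $z(t_\lambda y)$, and the sum over $\lambda$ extends the integral from $D$ to $\tilde V$. We obtain
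\begin{equation}\label{resolvent}
(P_\mu f)(x)=\int_{\tilde V}dy\;e^{i\mu[z(y)-z(x)]/2\pi}\,\tilde G(x+i0,y)f(y)
\end{equation}
for $x$ over $V$ or $V'$. Together with (\ref{Pmu}) and (\ref{nR}), this gives the resolvent. The spectral parameter appears only in a phase.

\section{Modular Hamiltonian}\label{sect:3}

We first obtain the flow, and then differentiate it. For a test function $f$ and $x\in D$, define
\begin{equation}\label{Phi}
\Phi(x,s)=\sum_\alpha\tilde\beta(y_\alpha)\,\tilde G(x,y_\alpha)f(y_\alpha),\qquad y_\alpha=x_\alpha\big(z(x)+2\pi s\big).
\end{equation}
Each translate $t_\lambda D$ contains at most one of the $y_\alpha$ for each component of $V$. Hence, by (\ref{decay}), the series converges absolutely and uniformly in $x$ and $s$. The only singularity is a simple pole at $s=0$, which comes from the sheet $\alpha_0$ containing $x$. In particular, $s\Phi(x,s)$ is continuous.

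Differentiate (\ref{resolvent}) with respect to $\mu$, which cancels the pole. The resulting integral converges absolutely, locally uniformly in $x$, by (\ref{decay}) and because $|z(y)|$ grows at most linearly with $\|\lambda\|$ on the support of $f$ in $t_\lambda D$. On each sheet we change variables to $s=[z(y)-z(x)]/2\pi$, so that $dy=\tilde\beta(y)ds$. This gives
\begin{equation}\label{FT1}
\big(n'(K_V+\mu)f\big)(x)=\int_{-\infty}^\infty ds\,e^{i\mu s}\,is\,\Phi(x,s).
\end{equation}
On the other hand, $n'(\varepsilon)=1/[4\cosh^2(\varepsilon/2)]$ is the Fourier transform of $s/(2\sinh\pi s)$. By the spectral theorem,
\begin{equation}\label{FT2}
n'(K_V+\mu)f=\int_{-\infty}^\infty ds\,e^{i\mu s}\,\frac{s}{2\sinh\pi s}\,e^{isK_V}f.
\end{equation}
After pairing with a second test function, (\ref{FT1}) and (\ref{FT2}) are Fourier transforms of continuous integrable functions of $s$. They agree for every real $\mu$, so the integrands are equal:
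\begin{equation}\label{flow}
(e^{isK_V}f)(x)=2i\sinh(\pi s)\sum_{\substack{y\in\tilde V\\ z(y)=z(x)+2\pi s}}\tilde\beta(y)\,\tilde G(x,y)f(y),\qquad s\neq0.
\end{equation}
This is the modular flow in closed form.

Let us expand it around $s=0$. On the sheet $\alpha_0$ we have $y=x+\tilde\beta s+\frac12\tilde\beta\tilde\beta's^2+O(s^3)$. Using (\ref{A}), this sheet contributes
\begin{equation}
f+s\left(\tilde\beta f'+\tfrac12\tilde\beta'f+2\pi i\tilde\beta Af\right)+O(s^2).
\end{equation}
The expansion is uniform, because for small $s$ this term is smooth and supported in a fixed compact subset of $V$. Different sheets have disjoint closures, so the remaining sheets contribute $2i\sinh(\pi s)$ times a bounded function that is continuous in $s$. The derivative at $s=0$ therefore exists in $L^2(V)$, and we find $K_V=K_V^{(l)}+K_V^{(nl)}$ with
\begin{align}
(K_V^{(l)}f)(x)&=-i\left[\tilde\beta(x)f'(x)+\tfrac12\tilde\beta'(x)f(x)\right]+2\pi\tilde\beta(x)A(x)f(x),\label{local}\\
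(K_V^{(nl)}f)(x)&=2\pi\sum_{\substack{y\in\tilde V,\ y\ne x\\ z(y)=z(x)}}\tilde\beta(y)\,\tilde G(x,y)f(y).\label{nonlocal}
\end{align}
This is the modular Hamiltonian for any surface, holonomies and region, and it is our main result. Besides the local temperature, the local part contains a position-dependent chemical potential, given by $A$.

These formulas determine $K_V$ as a self-adjoint operator. Indeed, in the coordinate $z$ the local part is $-2\pi i\partial_z$ plus a bounded matrix, on a finite union of lines and circles. Each term of (\ref{nonlocal}) becomes a translation in $z$ followed by multiplication by $2\pi[\tilde\beta(x)\tilde\beta(y)]^{1/2}\tilde G(x,y)$. For $x\in D$ and $y\in t_\lambda D$, such a term has norm $O(e^{-\kappa\|\lambda\|})$. Hence $K_V^{(nl)}$ is bounded, and its series converges exponentially fast in operator norm. It follows that $K_V$ is essentially self-adjoint on test functions and has the same domain as $-i\partial_z$.

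\subsection{Special cases}

Consider first the annulus $0\le t\le\beta/2$, $x\sim x+L$, with $r=1$ and $f(w+L)=(-1)^\nu f(w)$. The space ${\cal H}_+$ is spanned by the modes $e^{ikw}$, and the restriction of $G$ to the circle $t=0$ has eigenvalues $n(\beta k)$. This is the thermal state of $H=-i\int\psi^\dagger\psi'$, and $X$ is the torus.

Let $\ell$ and $\ell'$ be the total lengths of $V$ on the lower and upper circles. The average of $h$ over $x$ is linear in $t$, and goes from $1-\ell/L$ to $1-\ell'/L$. Hence $\Lambda$ is generated by
\begin{equation}\label{period}
\pi\oint dx\,\partial_th=\frac{2\pi(\ell-\ell')}{\beta}.
\end{equation}
If $\ell\ne\ell'$ the cover is the infinite strip, and the average (\ref{Gtilde}) turns the sum over $k$ into an integral,
\begin{equation}
\tilde G(x,y)=\int\frac{dk}{2\pi}\,e^{ik(x-y)}n(\beta k)=\frac{1}{2i\beta\sinh[\pi(y-x)/\beta]},\qquad A=0.
\end{equation}
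Take now $\ell'=0$ and $V=\bigcup_j(a_j,b_j)$. An elliptic differential is fixed by its simple poles, their residues and one period, so in terms of the Weierstrass functions with periods $L$ and $i\beta$ we have
\begin{equation}
z(x)=\sum_{j=1}^N\log\left|\frac{\sigma(x-a_j)}{\sigma(x-b_j)}\right|-\frac{2\ell}{i\beta}\zeta(i\beta/2)\,x.
\end{equation}
The points in (\ref{nonlocal}) are $y=x_{mj}-mL$ with $m\in{\mathbb Z}$, where $x_{mj}\in(a_j,b_j)$ solves $z(x_{mj})=z(x)+2\pi m\ell/\beta$. For $x\in(a_i,b_i)$ we get
\begin{equation}
(K_V^{(nl)}f)(x)=\frac{i\pi}{\beta}\sum_{(m,j)\ne(0,i)}\frac{(-1)^{m\nu}\tilde\beta(x_{mj})f(x_{mj})}{\sinh[\pi(x-x_{mj}+mL)/\beta]},
\end{equation}
which is the result of \cite{BGP} for this chirality. For two-sided regions with $\ell=\ell'$ the period (\ref{period}) vanishes, and the infinite series is replaced by $N-1$ terms.

At arbitrary genus and $r=1$, the integrand of (\ref{Gtilde}) is the Szeg\H{o} kernel \cite{Fay}, so
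\begin{equation}\label{theta}
\tilde G(P,Q)=\frac{1}{2\pi i\,E(P,Q)}\int d\chi\,\frac{\vartheta[e_\chi]\big(\int_P^Q\omega\big)}{\vartheta[e_\chi](0)}.
\end{equation}
Here $E$ is the prime form of $X$, $\omega$ is the vector of normalized holomorphic differentials, and $e_\chi$ is the real characteristic that reproduces the holonomies of the twisted spinors.

In part of the moduli space the result is elementary, even for non-abelian holonomies. Write the interior of $\Sigma$ as the quotient of the upper half-plane by a Schottky group $\Gamma\subset SL(2,{\mathbb R})$, with the point at infinity lying over $V'$. Let $j_\gamma(w)$ be the denominator of the M\"obius transformation $\gamma$. Spinors obey $f(\gamma w)=j_\gamma(w)\rho(\gamma)f(w)$ for a unitary representation $\rho$. Suppose that $\sum_\gamma|j_\gamma(w)|^{-1}$ converges, as it does when the Schottky circles are small enough. Then
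\begin{equation}
G_\chi(x,y)=\frac{1}{2\pi i}\sum_{\gamma\in\Gamma}\frac{\chi(\lambda_\gamma)\rho(\gamma)}{j_\gamma(y)(\gamma y-x)},
\end{equation}
where $\lambda_\gamma$ is the period of $\gamma$. Indeed, the series has the pole and the transformation law that characterize the propagator. The average over $\chi$ keeps the terms with $\lambda_\gamma=0$. If $V_\Gamma\subset{\mathbb R}$ is the set of all images of $V$, Eqs.~(\ref{local}) and (\ref{nonlocal}) combine into
\begin{equation}\label{schottky}
(K_Vf)(x)=-i\left[\tilde\beta f'+\tfrac12\tilde\beta'f\right](x)+i\sum_{\substack{y\in V_\Gamma,\ y\ne x\\z(y)=z(x)}}\frac{\tilde\beta(y)f(y)}{x-y}.
\end{equation}
Since the limit set has zero length, the Poisson formula for $h$ gives $z(x)=\sum\log|(x-a)/(x-b)|$, summed over the components $(a,b)$ of $V_\Gamma$. For trivial $\Gamma$ we recover \cite{CH}.

\subsection{Non-locality}\label{sect:nonlocal}

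According to (\ref{nonlocal}), a point $x\in V$ can only be coupled to points of
\begin{equation}
{\cal O}(x)=\{y\in V:\ z(y)-z(x)\in\Lambda\},
\end{equation}
a set with one point for each sheet. The formula does not say whether the coefficients are non-zero. Let us call two different sheets \emph{coupled} if the analytic function $\tilde G(x_\alpha(v),x_{\alpha'}(v))$ does not vanish identically in $v$. In appendix \ref{app:C} we prove the following, with no assumption on the moduli or the holonomies.
\begin{itemize}
\item[(a)] Any two sheets are joined by a chain of coupled sheets.
\item[(b)] There is a single sheet if and only if $g+N=1$.
\item[(c)] If there are infinitely many sheets, each one is coupled to all the others with at most $g+N-2$ exceptions. Two different lifts of the same interval are always coupled.
\end{itemize}
The non-zero coefficients have countably many zeros altogether. Hence, for all $x$ outside a countable set, every sheet coupled to that of $x$ gives a non-zero term in (\ref{nonlocal}).

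The sheets over an interval are labeled by $\Lambda$, and those over a circle of period $\lambda_0$ by $\Lambda/\lambda_0{\mathbb Z}$. There are therefore four possibilities.
\begin{enumerate}
\item $K_V$ is local. By (a) and (b), this happens exactly for one interval on the boundary of the disc and for one whole boundary circle of the annulus.
\item $K_V$ has a finite, non-zero number of bilocal terms. Apart from the previous case, this happens exactly when $d=0$, or when $d=1$ and $N=0$. The condition $d=0$ means that $V$ is the preimage of a half-line under a proper holomorphic map from $\Sigma$ to the upper half-plane, namely $e^Z$.
\item If $d=1$ and $N\ge1$, the points coupled to $x$ form an infinite set that accumulates only at the endpoints. This is the behavior found on the torus.
\item If $d\ge2$, the points coupled to $x$ form a countable \emph{dense} subset of $V$.
\end{enumerate}

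The last case is the generic one for $g\ge2$. We show in appendix \ref{app:B} that, if one endpoint of $V$ is moved with everything else fixed, then $d=g$ for all but countably many positions. For a single interval, (c) says that every bilocal term is present.

The simplest example without endpoints is a pair of pants. Take a flat cylinder of circumference $\lambda_1+\lambda_2$ that splits into two of circumferences $\lambda_1$ and $\lambda_2$, with total height $\pi$, and let $V$ be the long circle. The flat coordinate is $Z$ itself. If $\lambda_1/\lambda_2$ is irrational,
\begin{equation}\label{pants}
(K_Vf)(z)=-2\pi if'(z)+\sum_{m\in{\mathbb Z}}M_m(z)f(z+m\lambda_1).
\end{equation}
The matrices $M_m$ decay exponentially in $|m|$. Since $g+N-2=0$, none of those with $m\ne0$ vanishes identically. Thus a generic point is coupled to its entire orbit under an irrational rotation.

\subsection{Modular conjugation}

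Let now $x$ lie over $V'$. There is no pole in (\ref{resolvent}), and the same change of variables gives $(P_\mu f)(x)=\int ds\,e^{i\mu s}\Phi(x,s)$, with $\Phi$ defined by (\ref{Phi}). We compare this with the second equation in (\ref{Pmu}), using that $1/[2\cosh(\varepsilon/2)]$ is the Fourier transform of $1/(2\cosh\pi s)$. Uniqueness of the Fourier transform gives $(J_Ve^{isK_V}f)(x)=2\cosh(\pi s)\Phi(x,s)$. At $s=0$,
\begin{equation}\label{conj}
(J_Vf)(x)=2\sum_{\substack{y\in\tilde V\\z(y)=z(x)}}\tilde\beta(y)\,\tilde G(x,y)f(y).
\end{equation}
Thus the conjugation relates the points of $V$ and $V'$ at which $z$ takes the same value modulo periods.

\section{Entanglement spectrum}\label{sect:4}

Suppose that $V$ consists of whole circles. Then $K_V$ is a bounded perturbation of $-2\pi i\partial_z$ on a compact manifold, so its spectrum is a discrete set of eigenvalues $\varepsilon_j$. Let $\varphi$ be a smooth function of compact support. By (\ref{flow}), the operator $\int ds\,\varphi(s)e^{isK_V}$ has the kernel
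\begin{equation}
\sum_{\lambda\in\Lambda}2i\,\varphi(s_\lambda)\sinh(\pi s_\lambda)\,\tilde G(x,t_\lambda y),\qquad s_\lambda=\frac{z(y)+\lambda-z(x)}{2\pi}.
\end{equation}
This kernel is smooth: the pole is cancelled by the zero of the hyperbolic sine, and the series converges with all its derivatives. The operator is therefore of trace class, and its trace is the integral over the diagonal. There the term $\lambda=0$ equals $\varphi(0)/\tilde\beta(x)$ times the identity matrix. We conclude that, as distributions,
\begin{equation}\label{trace}
\sum_je^{is\varepsilon_j}=r\,\delta(s)\int_V\frac{dx}{\tilde\beta(x)}+2i\sum_{\lambda\ne0}\sinh(\lambda/2)\,\delta\!\left(s-\frac{\lambda}{2\pi}\right)\int_Vdx\,\tr\tilde G(x,t_\lambda x).
\end{equation}
By (\ref{decay}), the weights are absolutely summable in any bounded range of $s$. Hence the Fourier transform of the one-particle entanglement spectrum is a pure point measure, whose atoms lie in $\Lambda/2\pi$.

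For one circle of the annulus the eigenvalues are $\beta k$. The right-hand side becomes $(L/\beta)\sum_m(-1)^{m\nu}\delta(s-mL/\beta)$, so (\ref{trace}) is the Poisson summation formula. For the pair of pants (\ref{pants}), the atoms lie at integer combinations of two incommensurate numbers, as in the diffraction pattern of a quasicrystal.

\section{Conclusions}

We have obtained the modular Hamiltonian, flow and conjugation of a chiral fermion at arbitrary genus. They are built from two objects. The harmonic conjugate $z$ selects the points that are coupled, and depends only on the surface and the region. The propagator $\tilde G$ on the cover where $z$ is single-valued gives the strength of the couplings.

The kind of non-locality is decided by the periods of $z$. The torus has a single period, which is why the coupled points found in \cite{BP,FR,BGP} are isolated. With two incommensurate periods they become dense, although the non-local part remains a bounded operator with a rapidly convergent expansion.

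The coefficients are integrals of theta functions for one flavor, and elementary series for any number of flavors when the Schottky circles are small. In the remaining cases our formulas hold equally, but they require the non-abelian propagator on $X$ as an input. The derivation uses both Gaussianity and holomorphy, and we make no claim about massive or interacting fields.

\appendix

\section{The Cauchy kernel}\label{app:A}

Here we derive the properties of the propagator used in the text; see \cite{Fay,AV} for the general theory.

In boundary charts we take the square root in (\ref{transition}) positive on the real axis, absorbing its sign in $u_{ij}$. On $\bar\Sigma$ we use the conjugate coordinates, the conjugate square roots and the same matrices $u_{ij}$. By Schwarz reflection this defines a holomorphic vector bundle over $X$. Its degree is $r(g-1)$, because the square of its determinant differs from the $r$-th power of the canonical bundle by constant transition functions. Let ${\cal H}_-$ be the analogue of ${\cal H}_+$ for $\bar\Sigma$.

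If $f_+$ is holomorphic on $\Sigma$, and $f_-$ is holomorphic on $\bar\Sigma$ and is reflected back to $\Sigma$, then $f_-^\dagger f_+\,dw$ is a holomorphic one-form. By Cauchy's theorem, ${\cal H}_+$ and ${\cal H}_-$ are orthogonal. In particular, a spinor that is holomorphic on all of $X$ is orthogonal to itself and vanishes. The Riemann--Roch theorem gives index zero, so the operator $\bar\partial$ on $X$ is invertible.

For $Q$ in a small disc, let $\phi$ be a cutoff function supported in a chart and equal to one near the disc. Then
\begin{equation}\label{construction}
G(\cdot,Q)=\frac{\phi}{2\pi i(w_Q-w)}-\bar\partial^{-1}\frac{\bar\partial\phi}{2\pi i(w_Q-w)}
\end{equation}
is the unique matrix of meromorphic spinors with the required pole, and it is holomorphic in $Q$. For smooth $f$, the Cauchy integral $\int_{\partial\Sigma}dy\,G(P,y)f(y)$ defines holomorphic spinors $f_\pm$ on the two halves of $X$, and the Plemelj formula gives $f=f_+-f_-$. Therefore $L^2(\partial\Sigma)={\cal H}_+\oplus{\cal H}_-$, and $G(x+i0,y)$ is the kernel of the projector onto ${\cal H}_+$.

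If $f\in{\cal H}_+$, its Cauchy integral vanishes in the interior of $\bar\Sigma$, by continuity from the smooth case. If moreover $f$ vanishes on an arc, the Cauchy integral is holomorphic across that arc, so it vanishes on both halves. Its jump $f$ is then zero. The same argument applies to ${\cal H}_-$.

Next let $f_+\in{\cal H}_+$ and $f_-\in{\cal H}_-^\chi$ be smooth, with $\chi(\lambda)=e^{i\mu\lambda/2\pi}$. The one-form $f_-^\dagger e^{i\mu Z/2\pi}f_+\,dw$ is single-valued, holomorphic and bounded on $\Sigma$, and it is continuous up to the boundary except at the endpoints. Small semicircles around these give a vanishing contribution, so Cauchy's theorem still applies. Hence $e^{i\mu Z/2\pi}{\cal H}_+\subset{\cal H}_+^\chi$. The same argument with $e^{-i\mu Z/2\pi}$ gives the opposite inclusion.

Finally we prove (\ref{decay}). Identify $\lambda$ with its coordinate vector in ${\mathbb Z}^d$ and write $\chi(\lambda)=e^{i\theta\cdot\lambda}$. Choose a smooth map $q:\tilde X\to{\mathbb R}^d$ with $q\circ t_\lambda=q+\lambda$. Multiplication by $e^{i\theta\cdot q}$ identifies untwisted with twisted spinors, and turns $\bar\partial$ into $\bar\partial+i\theta\cdot\bar\partial q$. This family of operators between Sobolev spaces is holomorphic in $\theta\in{\mathbb C}^d$, and it is invertible for real $\theta$. By compactness of the torus of characters, it is invertible in a neighborhood of $\max_j|\im\theta_j|\le\kappa$ for some $\kappa>0$.

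The construction (\ref{construction}) then shows that $G_\chi(P,Q)$ is jointly holomorphic in $(\theta,P,Q)$ there, apart from its poles, and it is periodic in $\theta$ by uniqueness. Locally in $(P,Q)$ the polar part is a single Fourier mode in $\theta$. Subtracting it, and shifting the contour of each $\theta_j$ by $\pm i\kappa$ in the Fourier coefficients, we obtain (\ref{decay}).

\section{Monotonicity and periods of $z$}\label{app:B}

Since $h$ is constant on $V$ and on $V'$, the function $Z$ extends holomorphically across both. The minimum of $h$ is attained on $V$ and the maximum on $V'$. By Hopf's lemma, $z'=\pi\partial_th$ is strictly positive on $V$ and strictly negative on $V'$.

Near a left endpoint $a$, the harmonic function $\pi h-\arg(w-a)$ is bounded and vanishes on the boundary. By reflection, $Z-\log(w-a)$ is holomorphic. Similarly, $Z+\log(w-b)$ is holomorphic near a right endpoint $b$. Hence $z$ runs from $-\infty$ to $\infty$ on each interval. A circle contained in $V$ has a positive period, so its lifts are lines, on which $z$ also runs from $-\infty$ to $\infty$.

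We also see that $dZ$ extends to a meromorphic differential on $X$, with $2N$ simple poles and no zeros on $\partial\Sigma$. It has $2g-2+2N$ zeros, placed symmetrically. The number of critical points of $Z$ in $\Sigma$, counted with multiplicity, is therefore
\begin{equation}\label{critical}
p=g+N-1.
\end{equation}

Let now $\gamma$ be a non-zero class in $H_1(\Sigma,{\mathbb Z})$. By Lefschetz duality and Hodge theory there is a non-zero closed and coclosed real one-form $\eta$, with vanishing pullback to $\partial\Sigma$, such that $\oint_\gamma\tau=\int_\Sigma\eta\wedge\tau$ for every closed $\tau$. For a harmonic function $h$ with smooth boundary values,
\begin{equation}
\oint_\gamma*dh=\int_\Sigma dh\wedge*\eta=\int_{\partial\Sigma}h*\eta.
\end{equation}
The equality of the first and last members extends to our $h$ by bounded approximation of the boundary values. Since $dz=-\pi*dh$ and $\int_{\partial\Sigma}*\eta=0$, the period of $\gamma$ is
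\begin{equation}
\lambda_\gamma=\pi\int_V*\eta.
\end{equation}
The form $\eta+i*\eta$ is a non-zero holomorphic differential that extends across the boundary. Hence $*\eta$ is analytic on $\partial\Sigma$ and vanishes on no arc. It follows that $\lambda_\gamma$ is a non-constant analytic function of each endpoint. As there are countably many $\gamma$, the period map is injective for all but countably many positions of that endpoint, and then $d=g$.

\section{Non-vanishing of the couplings}\label{app:C}

Consider the graph whose vertices are the sheets and whose edges are the coupled pairs. It is invariant under $\Lambda$. We will show that it is connected and has a large group of symmetries, and deduce that it is almost complete.

\paragraph{Connectedness.}
Twisting the spinors by $\chi$ does not change $\tilde G$. Hence (\ref{flow}), (\ref{local}) and (\ref{nonlocal}) hold, with the same right-hand sides, for twisted test functions and the twisted modular Hamiltonian. The space $L^2(\tilde V)$ is the direct integral of the twisted spaces: a test function on $\tilde V$ decomposes as $f=\int d\chi\,f_\chi$, with $f_\chi=\sum_\lambda\chi(\lambda)^{-1}f\circ t_\lambda$. Therefore (\ref{flow}) also defines a unitary group on $L^2(\tilde V)$, with generator given by (\ref{local}) and (\ref{nonlocal}). This generator is a bounded perturbation of $-2\pi i\partial_z$, so it is essentially self-adjoint on test functions.

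Suppose that the graph is disconnected. The projector onto the sheets of one component preserves the test functions and commutes with the generator on them, so it commutes with the group. By (\ref{flow}), $\tilde G(x,y)=0$ for $x$ and $y$ in different components. But $\tilde G(\cdot,y)$ is meromorphic on the connected surface $\tilde X$ and has a pole, so it cannot vanish on an arc. This proves (a).

\paragraph{Monodromy.}
Remove the lifts of the endpoints from $\tilde\Sigma$. The metric $|dZ|$ is then complete, because the endpoints are at infinite distance. Fix a real $v$. By (\ref{deck}), the level set $\re Z=v$ contains at most one lift of each critical point. On any arc of this set that is free of critical points, $\im Z$ is strictly monotonic. A maximal such arc thus has length at most $\pi$, and ends at critical points or boundary points. Consequently, every connected component $Y$ of the level set is a compact finite graph.

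Choose a compact neighborhood of $Y$ that contains no other point of the level set and no other critical point. Let $\epsilon>0$ be smaller than the minimum of $|\re Z-v|$ on its frontier. Consider the rectangle $R_\epsilon=(v-\epsilon,v+\epsilon)+i[0,\pi]$, and let $Y_\epsilon$ be the component of $Z^{-1}(R_\epsilon)$ containing $Y$. It lies inside the chosen neighborhood, so $Z:Y_\epsilon\to R_\epsilon$ is proper. It is therefore a connected finite branched covering. Its fiber over $v$ consists of the points $x_\alpha(v)$ lying on $Y$. We denote this finite non-empty set of sheets by $S_Y$.

For each critical value $v_*$ with $\re v_*=v$, take a thin loop that starts at $v$, goes up just to the right of the vertical segment, encircles $v_*$ and returns by the same path. Lifting it to each $Y_\epsilon$, with the loop thin enough for that $Y$, defines a permutation $\pi_{v_*}$ of the sheets. These permutations have three properties.

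First, each of them moves at most $2p$ sheets. Indeed, a zero of $dZ$ of order $k$ produces a cycle of length $k+1\le2k$, and by (\ref{critical}) the orders of the zeros over $v_*$ add up to at most $p$.

Second, each of them is a symmetry of the graph. The lifts of the loop that start on two different sheets never coincide, by uniqueness of path lifting. Hence $\tilde G(x_\alpha(v),x_{\alpha'}(v))$ can be continued analytically along the loop, and it returns as the corresponding function for the permuted sheets. One of these functions vanishes identically if and only if the other does.

Third, the group ${\cal G}$ generated by all the $\pi_{v_*}$ is transitive. Since $Y_\epsilon$ is connected, $S_Y$ lies in a single orbit, which we assign to all the points of $Y$. Any level component $Y'$ that meets $Y_\epsilon$ is contained in it and has $S_{Y'}\subset S_Y$. The assignment is therefore locally constant, and hence constant because the surface is connected.

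If $p=0$, the group is trivial and transitive, so there is a single sheet. If $p>0$, some $Y_\epsilon$ is branched, so there are at least two. This proves (b).

\paragraph{Infinitely many sheets.}
Recall that a block is a non-empty set $B$ of sheets whose images under ${\cal G}$ are either equal to $B$ or disjoint from it. If $B$ is a proper block, transitivity implies that some generator moves it off itself. That generator moves at least $2|B|$ sheets, so $|B|\le p$. Choose a proper block of maximal size. Its images partition the sheets into infinitely many blocks, and by maximality ${\cal G}$ acts primitively on them.

We now use the Jordan--Wielandt theorem \cite[section 3.3]{DM}: a primitive group on an infinite set that contains a non-trivial permutation of finite support contains all even permutations of finite support. In particular, ${\cal G}$ is transitive on ordered pairs of different blocks.

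Two sheets of a block $B$ are related by an element of ${\cal G}$, which fixes all but finitely many sheets. So they have the same neighbors outside a finite set. Hence there is another block $B'$ in which all the sheets of $B$ have the same neighbors. By transitivity on pairs, the same is true for every ordered pair of different blocks. Applying this to $(B,B')$ and to $(B',B)$, we see that either all or none of the edges between $B$ and $B'$ are present. The alternative is the same for every pair of blocks, and connectedness excludes the second one.

Thus a sheet is coupled to every sheet outside its own block, which leaves at most $p-1=g+N-2$ exceptions. Finally, suppose that two lifts $\alpha$ and $t_\lambda\alpha$ of an interval, with $\lambda\neq0$, were not coupled. By invariance under $\Lambda$, neither would be $t_{m\lambda}\alpha$ and $t_{(m+1)\lambda}\alpha$ for any integer $m$. These infinitely many sheets would then lie in one finite block, which is impossible. This proves (c).

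\begin{thebibliography}{99}
\bibitem{Casini} H.~Casini, \emph{Relative entropy and the Bekenstein bound}, Class. Quant. Grav. {\bf 25} (2008) 205021.
\bibitem{ANEC} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, \emph{Modular Hamiltonians for deformed half-spaces and the averaged null energy condition}, JHEP {\bf 09} (2016) 038.
\bibitem{Einstein} T.~Faulkner, M.~Guica, T.~Hartman, R.~C.~Myers and M.~Van Raamsdonk, \emph{Gravitation from entanglement in holographic CFTs}, JHEP {\bf 03} (2014) 051.
\bibitem{CH} H.~Casini and M.~Huerta, \emph{Reduced density matrix and internal dynamics for multicomponent regions}, Class. Quant. Grav. {\bf 26} (2009) 185005.
\bibitem{KVW} I.~Klich, D.~Vaman and G.~Wong, \emph{Entanglement Hamiltonians for chiral fermions with zero modes}, Phys. Rev. Lett. {\bf 119} (2017) 120401.
\bibitem{CFP} D.~Cadamuro, M.~B.~Fr\"ob and G.~P\'erez-Nadal, \emph{Modular Hamiltonian and modular flow of massless fermions on a cylinder}, arXiv:2406.19360.
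\bibitem{BP} D.~Blanco and G.~P\'erez-Nadal, \emph{Modular Hamiltonian of a chiral fermion on the torus}, arXiv:1905.05210.
\bibitem{FR} P.~Fries and I.~A.~Reyes, \emph{The entanglement spectrum of chiral fermions on the torus}, arXiv:1905.05768.
\bibitem{BGP} D.~Blanco, A.~Garbarz and G.~P\'erez-Nadal, \emph{Entanglement of a chiral fermion on the torus}, arXiv:1906.07057.
\bibitem{EFRS} J.~Erdmenger, P.~Fries, I.~A.~Reyes and C.~P.~Simon, \emph{Resolving modular flow: a toolkit for free fermions}, arXiv:2008.07532.
\bibitem{Hollands} S.~Hollands, \emph{On the modular operator of multi-component regions in chiral CFT}, arXiv:1904.08201.
\bibitem{AK} N.~Abate and M.~Koifman, \emph{Modular conjugation for the chiral fermion in multicomponent regions on the torus}, arXiv:2307.11819.
\bibitem{Wong} G.~Wong, \emph{Gluing together modular flows with free fermions}, arXiv:1805.10651.
\bibitem{Clancey} K.~F.~Clancey, \emph{On the spectral character of Toeplitz operators on multiply connected domains}, Trans. Amer. Math. Soc. {\bf 323} (1991) 897.
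\bibitem{BR} M.~Bertola and G.~Ruzza, \emph{Integrable kernels on Riemann surfaces, Riemann-Hilbert problems, and Fredholm determinants}, arXiv:2612.00372.
\bibitem{Fay} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer (1973).
\bibitem{AV} D.~Alpay and V.~Vinnikov, \emph{Indefinite Hardy spaces on finite bordered Riemann surfaces}, J. Funct. Anal. {\bf 172} (2000) 221.
\bibitem{Korotkin} D.~Korotkin, \emph{Solution of matrix Riemann-Hilbert problems with quasi-permutation monodromy matrices}, arXiv:math-ph/0306061.
\bibitem{AGMV} L.~\'Alvarez-Gaum\'e, C.~G\'omez, G.~Moore and C.~Vafa, \emph{Strings in the operator formalism}, Nucl. Phys. B {\bf 303} (1988) 455.
\bibitem{Donaldson} S.~K.~Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. {\bf 8} (1992) 89.
\bibitem{Araki} H.~Araki, \emph{On quasifree states of CAR and Bogoliubov automorphisms}, Publ. RIMS {\bf 6} (1970) 385.
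\bibitem{Peschel} I.~Peschel, \emph{Calculation of reduced density matrices from correlation functions}, J. Phys. A {\bf 36} (2003) L205.
\bibitem{Halmos} P.~R.~Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. {\bf 144} (1969) 381.
\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer (1996).
\end{thebibliography}

\end{document}
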